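\documentclass[aps,prd,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Recovering the redshift space distortions of $F(Q)$ gravity without ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fits of $F(Q)$ gravity to redshift space distortions that ease the $\sigma_8$ tension assume a small scale growth equation with $G_{\rm eff}=G/F_Q$. We show that the cosmology used in these fits contains a ghost. With the coincident gauge imposed in cosmic time, the model $F=Q+M\sqrt{Q}+2\Lambda$ also has a gradient instability at every redshift of the data. For each $F$ with $F_Q>0$ and $F_Q+2QF_{QQ}>0$ we then construct a theory that has only two gravitational degrees of freedom at the nonlinear level, the same expansion history, and the same small scale growth and lensing. Its matter fluctuations obey one exact equation, valid on all scales and free of ghost and gradient instabilities. For the published best fit we prove that $f\sigma_8$ differs from the fitted curve by less than $0.24\%$ at all $k\geq0.02\,h\,{\rm Mpc}^{-1}$.
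\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Compilations of redshift space distortion (RSD) measurements \cite{Sagredo} prefer somewhat less clustering than the $\Lambda$CDM model predicts from the Planck data \cite{Planck}. A late weakening of gravity is a natural explanation of this $\sigma_8$ tension. Barros, Barreiro, Koivisto and Nunes \cite{Barros} tested an economical version of the idea in $F(Q)$ gravity \cite{CGR,Pekar}, where a term $M\sqrt{Q}$ drops out of the Friedmann equations but lowers the effective gravitational constant. They obtained $M=2.03^{+3.82}_{-1.96}\,H_0$ and $\sigma_8=0.83^{+0.14}_{-0.06}$, compatible with the Planck value.

The model has since been confronted with the microwave background and weak lensing \cite{Frusciante,Atayde}, with DESI growth data on several backgrounds \cite{Li}, and with a prior on the primordial amplitude, which moves $M$ towards zero \cite{Kolhatkar}. Its growth equation has been solved in terms of Heun functions \cite{Khyllep}. All these works take the small scale limit $G_{\rm eff}=G/F_Q$ as their input. However, $F(Q)$ gravity has up to seven degrees of freedom, and only four appear in the linear spectrum of the cosmological branch used in the fits. That branch is therefore infinitely strongly coupled, while the branch on which all seven propagate has a ghost \cite{Gomes,Heisenberg}; see also \cite{Accidental,Nonviability}. Recent analyses accordingly treat the growth equation as a working assumption \cite{Kolhatkar,Tuccio}. Ghost-free symmetric teleparallel theories exist \cite{Bello}, as do theories with two gravitational degrees of freedom and modified growth \cite{Iyonaga,VCCDM}. The closest to our aim is Ref.~\cite{VCCDM}, which weakens the force on dark matter while leaving the force on ordinary matter unchanged. To our knowledge, none of them has been shown to reproduce the expansion, growth and lensing of a given $F(Q)$ model together.

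Here we obtain the result of Ref.~\cite{Barros} without the pathologies and without assuming the small scale limit. To each admissible $F$ we associate a theory with universally coupled matter, no additional parameter, and two gravitational degrees of freedom. We derive its exact growth equation and, for the square root model, bound its distance from the fitted one. We also show that leaving $F(Q)$ gravity is necessary even if strong coupling is disregarded, because the modes that do propagate on the fitted branch include a ghost and can be violently unstable. This is contrary to the expectations of Refs.~\cite{Heisenberg,Li}.

The construction combines two known ideas. The first is to remove the scalar graviton by making the trace of the gravitational momentum spatially constant, as in VCDM \cite{VCDM}; the cuscuton \cite{Cuscuton} and Ho\v{r}ava gravity at its conformal point \cite{Bellorin} are close relatives. The second is to change the Newtonian force through the acceleration of a preferred foliation or vector field \cite{Blas,Zlosnik,Blanchet,Sanders}. Our results are analytic. We perform no new likelihood analysis, and all fitted values are quoted from the literature.

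Section \ref{csm} recalls the $F(Q)$ cosmology, defines the new theory and counts its degrees of freedom. In Section \ref{obs} we study the perturbations of both theories, derive the error bound and apply it to the published fits. Section \ref{conclusions} contains our conclusions.

\section{Cosmological model}\label{csm}

We set $8\pi G=1$. The action of $F(Q)$ gravity is
\begin{equation}\label{action}
\mathcal{S}=-\frac12\int\diff^4x\sqrt{-g}\,F(Q)+\mathcal{S}_m\,.
\end{equation}
Its flat and torsion-free connection can be written as $\Gamma^\mu{}_{\alpha\beta}=(\partial x^\mu/\partial\xi^a)\partial_\alpha\partial_\beta\xi^a$. If $C^\mu{}_{\alpha\beta}$ is the Levi-Civita connection minus $\Gamma^\mu{}_{\alpha\beta}$, the non-metricity scalar satisfies \cite{CGR}
\begin{equation}\label{identity}
Q=-{}^{(4)}\!R+\nabla_\mu J^\mu\,,\qquad
J^\mu=g^{\alpha\beta}C^\mu{}_{\alpha\beta}-g^{\mu\alpha}C^\beta{}_{\alpha\beta}\,,
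\end{equation}
where ${}^{(4)}\!R$ and $\nabla$ are those of the metric. The fits use the line element $\diff s^2=-\diff t^2+a^2\diff{\bf x}^2$ and the branch $\xi^0=\xi(t)$, $\xi^i=x^i$, on which $Q=6H^2$ \cite{Gomes}. The function $\gamma=\ddot\xi/\dot\xi$ is left free by the background equations. The connection vanishes in cosmic time for $\gamma=0$ and in conformal time for $\gamma=-H$.

Write $\vp=F_Q(6H^2)$. With pressureless matter of density $\rho=3H^2\Omega_m$, the background obeys
\begin{equation}\label{background}
6\vp H^2-\tfrac12F=\rho\,,\qquad 2\,\frac{\diff}{\diff t}(\vp H)=-\rho\,,
\end{equation}
and the growth equation used in the fits is \cite{Pekar}
\begin{equation}\label{pert}
\ddot\delta+2H\dot\delta-\frac{\rho}{2\vp}\,\delta=0\,.
\end{equation}
The model of Ref.~\cite{Barros} is
\begin{equation}\label{fq}
F=Q+M\sqrt{Q}+2\Lambda\,,\qquad 3H^2=\rho+\Lambda\,,\qquad \vp=1+\frac{M}{2\sqrt6\,H}\,.
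\end{equation}

We now define the new theory. Take a foliation by compact slices, for instance large tori, with lapse $N$, shift $N^i$ and spatial metric $h_{ij}$. Let $D_i$ and $R$ be the derivative and curvature of $h_{ij}$, let $K$ and $\sigma_{ij}$ be the trace and traceless part of the extrinsic curvature $K_{ij}$, and put $\cA_i=D_i\ln N$. With an auxiliary vector $\lambda^i$ and the same function $F$, consider
\begin{equation}\label{new}
\begin{gathered}
\widehat{\mathcal{S}}=\frac12\int\diff t\,\diff^3x\,N\sqrt h\left[\sigma_{ij}\sigma^{ij}+R+2\cA^2-F(\cQ)\right]+\mathcal{S}_m\,,\\
\cQ=\tfrac23\theta^2+2\cA^2\,,\qquad \theta=K-N^{-1}D_i\lambda^i\,.
\end{gathered}
\end{equation}
Matter couples minimally to the spacetime metric, so it is conserved, and test particles and light follow geodesics. For $F=\cQ+2\Lambda$, every solution of General Relativity sliced with constant mean curvature solves the theory with $\lambda^i=0$. We assume that
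\begin{equation}\label{convex}
F_Q>0\,,\qquad F_Q+2QF_{QQ}>0
\end{equation}
over the range taken by $\cQ$. For Eq.~\eqref{fq} the second expression equals $1$, and both conditions hold for all $\cQ>0$ when $M\geq0$.

It is convenient to trade $\theta$ for its conjugate variable,
\begin{equation}\label{legendre}
P=\tfrac23F_Q\,\theta\,,\qquad \cE(P,\cA)=\tfrac12F-P\theta\,.
\end{equation}
The quantity $\cQ$ is the squared Euclidean length of the vector $(\sqrt{2/3}\,\theta,\sqrt2\,\cA_i)$. The Hessian of $F/2$ with respect to this vector has eigenvalues $F_Q$ (three times) and $F_Q+2\cQ F_{QQ}$, so it is positive definite. Hence the transformation \eqref{legendre} is regular. Moreover
\begin{equation}\label{hessian}
\cE^{ij}\equiv\left.\frac{\partial^2\cE}{\partial\cA_i\partial\cA_j}\right|_P\quad\text{is positive definite,}
\end{equation}
because it is the Schur complement of the $\theta\theta$ entry in the Hessian with respect to $(\theta,\cA_i)$.

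After replacing $F/2$ by $\cE+P\theta$, the field $\lambda^i$ is a multiplier which imposes $D_iP=0$, and the local equation for $P$ only determines $D_i\lambda^i$. Using $N\sqrt hK=\partial_t\sqrt h-\sqrt hD_iN^i$, the action becomes
\begin{equation}\label{new2}
\widehat{\mathcal{S}}=\int\diff t\,\diff^3x\,\sqrt h\left\{N\left[\tfrac12(\sigma_{ij}\sigma^{ij}+R)+\cA^2-\cE(P,\cA)\right]+\dot P\right\}+\mathcal{S}_m\,,\qquad P=P(t)\,.
\end{equation}
On a flat FLRW metric, variation of $P$ gives $\theta=3H$, so that $\cQ=6H^2$ and $P=2\vp H$. Variation of $N$ and $a$ gives
\begin{equation}\label{background2}
\cE(P,0)=-\rho\,,\qquad \dot P=-(\rho+p_m)\,,
\end{equation}
where $p_m$ is the pressure. These are the Friedmann equations of $F(Q)$ gravity for any matter content, and they reduce to Eq.~\eqref{background} for dust. For Eq.~\eqref{fq} with $M\geq0$ one has $|P|\leq\frac23|\theta|+M/\sqrt6$, while the cosmological solution has $P=2H+M/\sqrt6$. On any slice with such a value of $P$, however inhomogeneous, $\theta\geq3H$ and the branch point of the square root is never reached.

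To count the degrees of freedom we make the conformal split $h_{ij}=e^{2\omega}\hat h_{ij}$ with $\det\hat h=1$ \cite{York}. The shear contains time derivatives of $\hat h_{ij}$ only. Let $\hat\pi^{ij}$ be the traceless momentum of $\hat h_{ij}$, and put $\varpi=\omega+\ln N$. Inserting $R=e^{-2\omega}[\hat R-4\hat D^2\omega-2(\hat D\omega)^2]$ and integrating by parts, we find
\begin{align}
\widehat{\mathcal{S}}&=\int\diff t\left\{\int\diff^3x\left[\hat\pi^{ij}\partial_t\hat h_{ij}+\pi_\psi\dot\psi-N^i\mathcal{H}_i+\dot Pe^{3\omega}\right]-\mathsf{H}\right\},\nonumber\\
\mathsf{H}&=\int\diff^3x\,N\left\{2e^{-3\omega}\hat\pi^{ij}\hat\pi_{ij}-\tfrac12e^{\omega}\hat R+e^{3\omega}\left[\cE(P,\cA)-D_i\varpi D^i\varpi+\rho_n\right]\right\}.\label{hamiltonian}
\end{align}
Here $(\psi,\pi_\psi)$ are the canonical matter variables and $\mathcal{H}_i$ generates spatial diffeomorphisms. The matter energy density $\rho_n$ contains no derivatives of the metric, as is the case for fluids, scalar fields and gauge fields.

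Neither $N$ nor $\omega$ has a time derivative. Their equations are $\delta\mathsf{H}/\delta N=0$ and $\delta\mathsf{H}/\delta\omega=3\dot Pe^{3\omega}$. Gradients of these two fields occur only in $\cE$ and in $D_i\varpi D^i\varpi$. In the variables $(\ln N,\varpi)$, the linearisation of the two equations about an arbitrary configuration therefore has the principal symbol
\begin{equation}\label{symbol}
N\sqrt h\;{\rm diag}\left(\cE^{ij}k_ik_j,\;-2h^{ij}k_ik_j\right).
\end{equation}
By Eq.~\eqref{hessian} this is invertible for every $k_i\neq0$. The system is elliptic, so on a compact slice its kernel and cokernel have finite dimension. It thus fixes $N$ and $\omega$, and imposes nothing further, apart from finitely many global modes such as the freedom to relabel the slices. In Dirac's language, the two equations form a second class set with the two primary constraints on the momenta of $N$ and $\omega$. There remain ten functions $(\hat h_{ij},\hat\pi^{ij})$ and three first class constraints $\mathcal{H}_i$, which gives
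\begin{equation}\label{count}
\tfrac12(10-2\times3)=2
\end{equation}
local gravitational degrees of freedom, with a positive kinetic term. No expansion about a special background was made, and the count is the same on every configuration obeying Eq.~\eqref{convex}.

\section{Analysis and results}\label{obs}

RSD measure the divergence of the peculiar velocity. We denote by $\Theta$ minus this divergence in Newtonian gauge, in units of $H$. On small scales $\Theta=\delta'=f\delta$, where a prime is $\diff/\diff\ln a$, and its amplitude is $f\sigma_8$.

In both theories we parametrise the scalar perturbations by
\begin{equation}
N=1+A\,,\qquad N^i=\partial_iB\,,\qquad h_{ij}=a^2\left(e^{2\zeta}\delta_{ij}+2\partial_i\partial_jE\right),
\end{equation}
and for each Fourier mode we set $q=k^2/a^2$ and $b=a^2(B-\dot E)$. Dust has the Lagrangian $-\frac12\sqrt{-g}\,\rho(1+\delta)\left[(\partial\tau)^2+1\right]$ with $\tau=t-v$. In both theories the gravitational action will also supply a term $\rho\sqrt h(N-1)$. The sum of these two contributions is, at second order, $a^3\cL_d$ with
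\begin{equation}\label{dust}
\cL_d=\rho\left[-\delta(\dot v+A)-3\zeta\dot v+qbv-\tfrac12qv^2\right].
\end{equation}
A term $\frac12\rho(\dot v+A)^2$ has been absorbed by a shift of $\delta$ that vanishes on shell.

\subsubsection{Perturbations of $F(Q)$ gravity}

Assume that $H$, $\rho$ and $\vp$ are positive and that $\dot\vp\neq0$. Write $F=\vp Q-U(\vp)$ with $\vp$ an auxiliary field, and choose coordinates in which $\vp=\vp(t)$ and $\xi^i=x^i$. Then $\xi^0=\xi(t+T)$ for some perturbation $T$, and the only nonzero connection coefficients are $\Gamma^0{}_{\alpha\beta}=\partial_\alpha\partial_\beta\xi^0/\partial_t\xi^0$. Equation \eqref{identity} and the Gauss relation give the Lagrangian density
\begin{equation}\label{unitary}
\tfrac12N\sqrt h\left[\vp\left(R+K_{ij}K^{ij}-K^2\right)+U\right]+\tfrac12\dot\vp\sqrt h\left(NJ^0-2K\right).
\end{equation}
With $n^\mu$ the unit normal, $NJ^0=(n^\alpha h^\beta_\mu-h^{\alpha\beta}n_\mu)C^\mu{}_{\alpha\beta}$. Each of these two terms equals $K$ minus the corresponding spatial divergence of the normal computed with $\Gamma$. Therefore
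\begin{equation}
NJ^0-2K=-Nh^{ij}\Gamma^0{}_{ij}+N^{-1}\left[\partial_iN^i-N^i\left(\Gamma^0{}_{i0}-N^j\Gamma^0{}_{ij}\right)\right].
\end{equation}
To the order required, $\Gamma^0{}_{ij}=(1-\dot T)\partial_i\partial_jT+\gamma\,\partial_iT\partial_jT$ and $\Gamma^0{}_{i0}=\partial_i(\dot T+\gamma T)$.

Next we expand $K^i_j$ about $H\delta^i_j$ and integrate the term linear in $K$ by parts. By Eq.~\eqref{background} this produces $\rho\sqrt h(N-1)$. With $X=\dot\zeta-HA$ and $e=k^2E$, the quadratic Lagrangian is $a^3\cL$, where
\begin{align}
\cL={}&\vp\left[-3X^2-2qXb+q(\zeta^2+2A\zeta)\right]+\cL_d\nonumber\\
&+\tfrac12\dot\vp\left[qT(A+\zeta+e-\dot T-\gamma T)+(qb+\dot e)(A-3\zeta+e-\dot T-\gamma T)\right].
\end{align}
We pass to spatially flat slices through the substitution
\begin{equation}
\zeta=-H\chi\,,\quad A=Y-\dot\chi\,,\quad T=u-\chi\,,\quad (b,v,\delta)\to(b+\chi,\;v+\chi,\;\delta+3H\chi)\,.
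\end{equation}
The terms in $q\chi^2$ and $qb\chi$ cancel by Eq.~\eqref{background}, leaving
\begin{equation}\label{flat}
\cL=-3\vp H^2Y^2+qb(2\vp HY+\rho v)-\rho\left[\delta(\dot v+Y)+\tfrac12qv^2\right]
+\dot\vp\left[6H^2\chi Y+3H\dot H\chi^2+2H\chi\dot e+\tfrac12pZ\right],
\end{equation}
where $p=qu+qb+\dot e$ and $Z=Y+e-\dot u-\gamma u-(H-\gamma)\chi$.

Define $W=Z+4H\chi$ and the background functions
\begin{equation}
\alpha=\frac{\dot\vp}{H\vp}\,,\quad n=\frac{\rho}{2\vp H}=-\frac{\dot H}{H}-\alpha H\,,\quad
\nu=3H+\frac{\ddot\vp}{\dot\vp}\,,\quad s=\frac{H-\gamma}{4H}\,,\quad \ell=1+\frac\alpha4-s\,.
\end{equation}
Varying $b,u,e,\chi,Y,\delta$ and $v$ in turn gives
\begin{gather}
Y=-\tfrac14\alpha Z-nv\,,\qquad \dot p+(\nu-\gamma)p=-qZ\,,\qquad \dot W+\nu W=p\,,\label{e1}\\
\dot e=sp-3HY-3\dot H\chi\,,\qquad qb=3HY+n\delta-3\alpha H^2\chi-\tfrac14\alpha p\,,\label{e2}\\
\dot v=-Y\,,\qquad \dot\delta=q(v-b)\,.\label{e3}
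\end{gather}
From Eq.~\eqref{e2} and the definition of $p$ we get $qu=\ell p-n(\delta+3H\chi)$. In terms of $\Xi=e-sW$, the definition of $Z$ reads $\dot u+\gamma u=\Xi-nv-\ell Z$. Combining these relations yields, still without approximation,
\begin{align}
\dot\Xi&=3Hn(\chi+v)+\beta_1W\,,\label{e4}\\
(\partial_t+2H+\gamma)\left[n(\delta+3H\chi)\right]&=-q(\Xi-nv)+\left(\tfrac14n\alpha-\beta_2\right)p\,,\label{e5}
\end{align}
with
\begin{equation}
\beta_1=\tfrac34\alpha H+\nu s-\dot s\,,\qquad \beta_2=\tfrac14n\alpha-\dot\ell-\ell(2H+2\gamma-\nu)\,.
\end{equation}

Let $\kappa=k/a$ and $\tilde v=v+\alpha p/4q$. Equations \eqref{e1}--\eqref{e5} form a closed system $\dot V=[\kappa\,\mathsf{B}(t)+O(1)]V$ for the vector $V=(W,\chi,p/\kappa,\kappa\Xi,\delta,\kappa\tilde v)$, where $O(1)$ is a matrix that stays bounded as $k\to\infty$. Its principal part is
\begin{equation}\label{principal}
\dot W=p\,,\quad \dot p=q(4H\chi-W)\,,\quad \dot\Xi=3Hn\chi+\beta_1W\,,\quad 3Hn\dot\chi=-q\Xi-\beta_2p\,,
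\end{equation}
together with the decoupled dust pair $\dot\delta=q\tilde v$, $\dot{\tilde v}=0$.

When $b$ is eliminated in favour of $p$, the time derivatives in Eq.~\eqref{flat} take the canonical form $\frac12\dot\vp(W\dot e-p\dot u)-\rho\delta\dot v$. At principal order, and up to a total derivative, this is $\frac12\dot\vp(W\dot\Xi+3Hnp\dot\chi/q)-\rho\delta\dot{\tilde v}$. Thus $\Xi$ and $p$ are proportional to the momenta of $W$ and $\chi$. Eliminating them with Eq.~\eqref{principal} gives
\begin{equation}\label{ghost}
\cL\simeq\frac{\dot\vp}{4q}\left[\beta_2\dot W^2+6Hn\dot W\dot\chi-q\left(\beta_1W^2+6HnW\chi-12H^2n\chi^2\right)\right].
\end{equation}
The kinetic form in the bracket has determinant $-9H^2n^2<0$. One of the two scalar modes is therefore a ghost, for every $F$ with $\dot\vp\neq0$ and every $\gamma(t)$.

The remaining eigenvalues of $\mathsf{B}$, besides the two zeros of the dust, are $\pm ic$, where by Eq.~\eqref{principal} the sound speeds solve
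\begin{equation}\label{speeds}
3n(1-c^2)^2=4(\beta_2c^2-\beta_1)\,.
\end{equation}
For the model \eqref{fq}, with $\mu=1/\vp$, we have
\begin{equation}
\alpha=\tfrac32\Omega_m(1-\mu)\,,\quad n=\tfrac32\Omega_m\mu H\,,\quad \nu=3\Omega_mH\,,\quad \dot\alpha=\alpha(\nu-3H+n)\,.
\end{equation}
If $\gamma=-H$, then $4\beta_1=4\beta_2=3\alpha H+2\nu$. The roots are $c^2=1$ and $c^2=7/(3\mu)$, so the speeds are real, although the ghost remains. If $\gamma=0$, then $4\beta_1=3\alpha H+\nu$ and $4\beta_2=\alpha H+3\nu-6H$, so that
\begin{equation}\label{speeds2}
3\mu c^4-\left(7+5\mu-\frac{4}{\Omega_m}\right)c^2+5=0\,.
\end{equation}
Both roots $c^2$ are real and positive if and only if the bracket is at least $2\sqrt{15\mu}$, that is,
\begin{equation}\label{stability}
4\,\frac{1-\Omega_m}{\Omega_m}\leq\left(\sqrt{5\mu}-\sqrt3\right)^2.
\end{equation}

When this fails, $\mathsf{B}$ has eigenvalues with positive real part, and the $O(1)$ terms cannot remove the instability. To see this, take $\sigma>0$ below these real parts. By the inertia theorem for the Lyapunov equation there is a Hermitian matrix $S$, with a positive direction, such that $S(\mathsf{B}-\sigma)+(\mathsf{B}-\sigma)^\dagger S$ is positive definite. This persists over a time interval independent of $k$, on which $\partial_t(V^\dagger SV)\geq2\sigma\kappa\,V^\dagger SV$ for all large $k$. Some solutions therefore grow exponentially at a rate proportional to $k$.

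\subsubsection{Perturbations of the new theory}

We return to the original variables $(A,\zeta,b,v,\delta)$ and to the action \eqref{new2}. The field $P$ has no perturbation at $k\neq0$. Equations \eqref{legendre} and \eqref{background2} give
\begin{equation}\label{taylor}
\cE(P,\cA)=-\rho+\vp\,\cA^2+O(\cA^4)\,,
\end{equation}
and $\dot P=-\rho$, which again produces $\rho\sqrt h(N-1)$. Tensor and vector perturbations do not contribute to $\cA_i$, so their quadratic actions are those of General Relativity. In particular there are two luminal gravitons of positive energy. In the scalar sector $\sigma_{ij}\sigma^{ij}=\frac23q^2b^2$, and
\begin{equation}\label{newquad}
\cL=q(\zeta^2+2A\zeta)+(1-\vp)qA^2+\tfrac13q^2b^2+\cL_d\,.
\end{equation}

Introduce
\begin{equation}
y=\delta+3\zeta\,,\qquad \eps=\frac{3\rho}{2q}=\frac{9\,\Omega_{m0}H_0^2}{2ak^2}\,,\qquad \cD=\vp+2\eps+\eps^2\,.
\end{equation}
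At fixed $y$ and $v$, the fields $b$, $\zeta$ and $A$ are algebraic, with the unique solution
\begin{equation}\label{constraints}
b=-\eps v\,,\qquad \zeta=-(1+\eps)A\,,\qquad A=-\frac{\eps\,y}{3\cD}\,.
\end{equation}
No denominator can vanish, since $\cD>\vp>0$. Substituting back, we obtain $\cL=\rho\,[v\dot y-\frac12q(1+\eps)v^2+\rho y^2/(4q\cD)]$. Hence $\dot y=q(1+\eps)v$ and
\begin{equation}\label{reduced}
\cL=\frac{\rho}{2q}\left[\frac{\dot y^2}{1+\eps}+\frac{\rho\,y^2}{2\cD}\right].
\end{equation}
The dust is the only scalar mode. Its kinetic term is positive at every $k$, and its growth rate stays bounded as $k\to\infty$. The linear spectrum thus has no ghost and no gradient instability. It also exhausts the count \eqref{count}, so the strong coupling of Ref.~\cite{Gomes}, which is due to modes missing from the linear spectrum, is absent. The exact growth equation is
\begin{equation}\label{exact}
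\frac{1}{a^2}\frac{\diff}{\diff t}\left(\frac{a^2\dot y}{1+\eps}\right)=\frac{\rho\,y}{2(\vp+2\eps+\eps^2)}\,.
\end{equation}

In Newtonian gauge the potentials are $\Phi=A+\dot b$ and $\Psi=-\zeta-Hb$, and the velocity potential is $v-b$. Using $\dot v=-A$ and $\dot\eps=-H\eps$, we find on all scales
\begin{equation}\label{potentials}
\Phi=\Psi=(1+\eps)A+H\eps v\,,\qquad \Theta=\frac{q(1+\eps)v}{H}=y'\,.
\end{equation}
The limit $k\to\infty$ is $\eps\to0$, which is a regular limit of Eq.~\eqref{exact}. In it $y\to\delta$, Eq.~\eqref{exact} becomes Eq.~\eqref{pert}, and $-q\Phi=-q\Psi=\rho\delta/(2\vp)$. These are the growth and lensing equations attributed to $F(Q)$ gravity \cite{Pekar,Frusciante}, now obtained for every $F$ obeying Eq.~\eqref{convex}.

\subsubsection{Accuracy of the growth equation}

Every mode starts outside the horizon, where $\eps$ is large, so the limit just taken does not yet control the accumulated error. We now bound it for the model \eqref{fq}, with $M\geq0$, $\Omega_{m0}\geq2/9$ and $0<a\leq1$. As in Ref.~\cite{Barros}, radiation is neglected.

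Let $\delta_+$ be the solution of Eq.~\eqref{pert} with $\delta_+/a\to1$ as $a\to0$. Its growth rate $f=\delta_+'/\delta_+$ is positive, tends to $1$ in the past, and obeys
\begin{equation}\label{riccati}
f'=\mathcal{R}(f)\equiv-f^2-\left(2-\tfrac32\Omega_m\right)f+\frac{3\Omega_m}{2\vp}\,.
\end{equation}
Since $\vp\geq1$ we have $\mathcal{R}(1)\leq0$. For $f_-=\Omega_m/\vp$ we have
\begin{equation}
\mathcal{R}(f_-)\geq-\tfrac12(1-\Omega_m)f_-\geq-\left[3(1-\Omega_m)+\alpha\right]f_-=f_-'\,.
\end{equation}
Each of the differences $g=1-f$ and $g=f-f_-$ therefore satisfies $g'\geq-wg$ for some function $w\geq\frac12$, and is bounded in the past. Multiplying by an integrating factor, which vanishes as $a\to0$, gives $g\geq0$. Thus
\begin{equation}\label{fbounds}
\Omega_m/\vp\leq f\leq1\,.
\end{equation}

For the exact solution define
\begin{equation}
\hat\eps=\frac{\eps}{1+\eps}\,,\qquad j=\frac{\vp-1}{\cD}\,,\qquad \bar y=\frac{y}{1+\eps}\,,\qquad
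\Delta=\bar y-3Hv=\bar y-\frac{2\hat\eps}{3\Omega_m}\Theta\,.
\end{equation}
On the $\Lambda$CDM background $-3\dot H=q\eps$. Equations \eqref{constraints} and \eqref{potentials} give $3\dot v=\hat\eps(1-j)\bar y$ and $\partial_t[(1+\eps)v]=-\Phi=\frac13\eps(\Delta-j\bar y)$. It follows that
\begin{equation}\label{system}
\Delta'=\Theta+\hat\eps j\bar y\,,\qquad
\Theta'=-\left(2+\frac{H'}{H}\right)\Theta+\frac32\Omega_m(\Delta-j\bar y)\,.
\end{equation}
For $M=0$ this is the scale independent system of General Relativity. Now put $x_1=\Delta/\delta_+$, $x_2=\Theta/\delta_+'$ and $r=3\Omega_m/(2\vp f)$. Then
\begin{equation}\label{ratio}
{\bf x}'=\begin{pmatrix}-f&f\\ r&-r\end{pmatrix}{\bf x}+\mathsf{E}\,{\bf x}\,,\qquad
\mathsf{E}=j\begin{pmatrix}\hat\eps&\;2\hat\eps^2f/(3\Omega_m)\\ r\eps(2+\eps)&\;-\hat\eps\end{pmatrix}.
\end{equation}
The first matrix has nonnegative off-diagonal entries and vanishing row sums. Its propagator $\mathsf{U}$ therefore has nonnegative entries and unit row sums, so it fixes ${\bf 1}=(1,1)^T$ and has norm $1$ in the maximum norm.

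By Eq.~\eqref{fbounds}, $r\leq\frac32$ and $2f/(3\Omega_m)\leq3$. Since $\cD\geq(1+\eps)^2$, we also have $j\leq\vp-1$ and $j\eps(2+\eps)\leq2\eps(\vp-1)$. Both absolute row sums of $\mathsf{E}$ are then at most $4\eps(\vp-1)$. Finally $H\geq H_0\sqrt{\Omega_{m0}}\,a^{-3/2}$, and so
\begin{equation}\label{integral}
\int_0^a\|\mathsf{E}\|\,\frac{\diff\tilde a}{\tilde a}\leq
\frac{9\sqrt{\Omega_{m0}}\,MH_0}{\sqrt6\,k^2}\int_0^a\frac{\diff\tilde a}{\sqrt{\tilde a}}
=3\sqrt{6\,\Omega_{m0}\,a}\;\frac{MH_0}{k^2}\equiv I\,.
\end{equation}
In the iterative solution of ${\bf x}={\bf 1}+\int_0^a\mathsf{U}\mathsf{E}\,{\bf x}\,\diff\ln\tilde a$, the term of order $m$ is bounded by $I^m/m!$. The series converges to the unique solution with ${\bf x}\to{\bf 1}$ in the past, and $\|{\bf x}-{\bf 1}\|\leq e^I-1$.

For this solution $y$ tends to the constant $\frac53a\eps$ as $a\to0$. Since $y/3$ is the curvature perturbation on slices of uniform density, it is the adiabatic growing mode, with a primordial normalisation that does not depend on $M$. We conclude that, for every wavenumber and every $z\geq0$,
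\begin{equation}\label{bound}
\left|\frac{\Theta(k,z)}{\delta_+'(z)}-1\right|\leq\exp\left[3\sqrt{\frac{6\,\Omega_{m0}}{1+z}}\;\frac{MH_0}{k^2}\right]-1\,.
\end{equation}
The left hand side is the fractional difference, at equal primordial amplitude, between $f\sigma_8$ in the new theory and $f\sigma_8$ computed from Eq.~\eqref{pert}.

\subsubsection{Results}

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline\hline
{\bf Fit} & $\quad M/H_0\quad$ & $\sigma_8$ & $\quad k=0.01\quad$ & $\quad k=0.02\quad$ & $\quad k=0.1\quad$\\
\hline
RSD, $M$ free \cite{Barros} & $2.0331$ & $0.8326^{+0.1386}_{-0.0630}$ & $9.4\times10^{-3}$ & $2.4\times10^{-3}$ & $9.4\times10^{-5}$\\
RSD, $M^2=8\Lambda$ \cite{Barros} & $4.0544$ & $0.8987\pm0.0332$ & $1.9\times10^{-2}$ & $4.7\times10^{-3}$ & $1.9\times10^{-4}$\\
Several probes, amplitude prior \cite{Kolhatkar} & $0.37$ & $0.793\pm0.013$ & $1.7\times10^{-3}$ & $4.3\times10^{-4}$ & $1.7\times10^{-5}$\\
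\hline
\end{tabular}
\caption{\label{tab} Published fits, and the bound \eqref{bound} on the fractional error in $f\sigma_8$ for $z\geq0$ and $\Omega_{m0}=0.315$. Wavenumbers are in $h\,{\rm Mpc}^{-1}$. The last row corresponds to $\lambda_0=M/(\sqrt6H_0)=0.15$ in Ref.~\cite{Kolhatkar}.}
\end{table}

Consider first $F(Q)$ gravity with $\gamma=0$ and $\Omega_{m0}=0.315$. For $0<M\leq11H_0$, which contains all the fits in Table~\ref{tab}, we have $0.308\leq\mu<1$ at $z\geq0$. The right hand side of Eq.~\eqref{stability} is then below $(\sqrt5-\sqrt3)^2\simeq0.254$, whereas the left hand side is $8.70/(1+z)^3$. The model has a gradient instability at all $0\leq z\leq2.2$, and the 22 points fitted in Ref.~\cite{Barros} lie at $z\leq1.944$. For $M=2.0331H_0$, Eq.~\eqref{speeds2} gives $|{\rm Im}\,c|\simeq1.0$ today, which is a growth rate of about $300H_0$ at $k=0.1\,h\,{\rm Mpc}^{-1}$. Reference \cite{Barros} does not specify $\gamma$. Another choice can remove this instability, but by Eq.~\eqref{ghost} none removes the ghost.

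The theory \eqref{new} has neither problem, for any $M\geq0$. Its distances are exactly those used in the fits, and Table~\ref{tab} gives the largest possible change in $f\sigma_8$. At the best fit of Ref.~\cite{Barros} it is below $0.24\%$ for $k\geq0.02\,h\,{\rm Mpc}^{-1}$ and below $0.01\%$ at $k=0.1\,h\,{\rm Mpc}^{-1}$, while every point of the dataset \cite{Sagredo} has an uncertainty above $8\%$. To this accuracy, the published RSD constraints on $M$ and $\sigma_8$ are constraints on the new theory. Their statistical weight is unchanged. In particular, a prior on the primordial amplitude selects a small $M$ that is compatible with zero \cite{Kolhatkar}.

Having a nonlinear theory, we can also ask what happens to gravity locally. For weak fields and slow matter well inside the horizon, at leading order in $\Phi$ but for arbitrary $|\nabla\Phi|/H$, the equations for $\omega$ and $N$ give $\Psi=\Phi$ and
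\begin{equation}\label{aqual}
\nabla\cdot\left[F_Q(\cQ)\,\nabla\Phi\right]=\tfrac12\rho\,\delta\,,
\end{equation}
with physical gradients. This has the Bekenstein--Milgrom form \cite{Bekenstein}, which also arises in the static limit of $F(Q)$ gravity \cite{Milgrom,DAmbrosio}. For Eq.~\eqref{fq}, $F_Q\to1$ when $|\nabla\Phi|\gg H$, so the cosmological drift of $G_{\rm eff}$ is screened. Around a spherical mass, however, there remains a constant anomalous acceleration $M/\sqrt8\simeq2\times10^{-10}(M/H_0)\,{\rm m\,s^{-2}}$. For $M\sim H_0$ this is far above what planetary orbits allow \cite{Sereno}.

This remainder can be removed, at the cost of one acceleration scale $\cA_*$, without changing any cosmological result above. Those results used only Eqs.~\eqref{hessian} and \eqref{taylor}, and so they also hold if $\cE$ in Eq.~\eqref{new2} is replaced by
\begin{equation}\label{screened}
\cE_*=\cE(P,0)+\cA^2+(\vp-1)\,\cA^2e^{-x}\,,\qquad x=\cA^2/\cA_*^2\,,
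\end{equation}
with $\vp=P/(P-M/\sqrt6)$, provided $\cE_*^{ij}$ is positive definite. The eigenvalues of $\frac12\cE_*^{ij}$ are $1+(\vp-1)(1-x)e^{-x}$ and $1+(\vp-1)(1-5x+2x^2)e^{-x}$. The two functions of $x$ have minima $-e^{-2}$ and approximately $-0.773$, the latter at $x=(9-\sqrt{33})/4$. Positivity therefore holds for $0\leq\vp-1\leq1.29$. Since $\vp-1\leq M/\sqrt{8\Lambda}$ at all times, this covers $M\leq5.2H_0$ and hence every fit in Table~\ref{tab}. Where $|\cA|\gg\cA_*$, the action is that of $M=0$ up to a constant shift of $P$ and exponentially small terms. For $\cA_*\sim H_0$ this is the case throughout the planetary region. Indirect effects of the distant transition zone, such as the quadrupole induced by the Galactic field \cite{MilgromEFE}, depend on $\cA_*$ and have not been computed here.

\section{Conclusions}\label{conclusions}

The alleviation of the $\sigma_8$ tension found in Ref.~\cite{Barros}, and its later refinements, relied on a small scale limit of a strongly coupled theory. We have shown that the cosmology in question also has a ghost for every choice of its free connection function. When the connection vanishes in cosmic time, the fitted model is unstable over the whole redshift range of the data.

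The phenomenology nevertheless survives. For every $F$ obeying Eq.~\eqref{convex}, the action \eqref{new} has two gravitational degrees of freedom and the Friedmann equations of $F(Q)$ gravity. Its dust perturbations obey the exact equation \eqref{exact}, with no gravitational slip, and have $G_{\rm eff}=G/F_Q$ on small scales. For the square root model, Eq.~\eqref{bound} replaces the quasi-static assumption by an error bound that includes horizon crossing and lies far below the present observational uncertainties.

The new theory has a preferred foliation and is no longer symmetric teleparallel. Its gravitational waves propagate on the cosmological background as in General Relativity, without the additional friction of $F(Q)$ gravity, so standard sirens can distinguish the two. We have not studied its nonlinear initial value problem, its quantum cutoff or its full post-Newtonian limit. These questions, and a fit to the microwave background that uses the exact equations on horizon scales, are the natural next steps.

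\end{document}
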